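\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\begin{center}
\large{\textbf{Bayesian Asymptotic Equivalence at Every Smoothness:\\ Posterior Draws and Arbitrary Metric Losses}}
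\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Le Cam's theory carries results from Gaussian white noise to regression and density estimation only when the smoothness $\alpha$ exceeds $d/2$. We prove a Bayesian form of equivalence for every $\alpha>0$. For any prior, $n+o(n)$ random design regression observations can be turned into $n^c$ random functions which, jointly with the truth, are close in total variation to posterior draws given white noise data of sample size $n$ and some side information. For density estimation, the local version of this statement holds in both directions. This yields a master theorem for translating results. Under any metric loss, every white noise estimator has a regression counterpart whose error is, up to a vanishing probability, stochastically at most twice as large at every function in the class. Rates, logarithmic factors and adaptation are thus preserved. The factor two cannot be lowered when $\alpha<d/2$. No factor is lost in decision problems whose Vapnik--Chervonenkis dimension is a small power of $n$.
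\end{abstract}

\noindent\textbf{Keywords:} Asymptotic equivalence, Posterior sampling, White noise, Nonparametric regression, Density estimation, Supremum norm, Adaptation.\\

\noindent\textbf{MSC2020 classifications:} Primary 62B15; secondary 62C10, 62G07, 62G08, 62G20

\section{Introduction}
In regression with random design one observes
\begin{align}\label{eq:reg}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dotsc,n,
\end{align}
where the $X_i$ are uniform on $[0,1]^d$, the $\varepsilon_i$ are $\mathrm{N}(0,\sigma^2)$ with $\sigma$ known, and all these variables are independent. Much of the theory for this model, and for density estimation, is first developed in the white noise model
\begin{align}\label{eq:wn}
dY(x)=f(x)\,dx+\sigma n^{-1/2}\,dW(x),\qquad x\in[0,1]^d.
\end{align}
We ask which conclusions about \eqref{eq:wn} can be carried back to the sampling models without a new proof.

The question is pressing for losses such as the supremum norm, where the exponential tests behind the contraction theory of Ghosal et al.~\cite{ggv} do not give optimal rates. Hoffmann et al.~\cite{hrs} obtained adaptive sup-norm contraction in white noise for all positive smoothness. Yoo, Rivoirard and Rousseau \cite{yrr} moved this result to regression by comparing two spike-and-slab posteriors term by term, at the cost of assuming smoothness above $d/2$. They pointed out that no general theorem was available for such translations in Bayesian asymptotics. Later work, including Castillo and Mismer \cite{cm}, Naulet \cite{naulet} and Ro\v{c}kov\'a and Rousseau \cite{rr}, treats further priors and in some cases lower smoothness, with arguments specific to the prior and the loss.

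The classical general tool is Le Cam equivalence. It was established for regression by Brown and Low \cite{bl}, Brown et al.~\cite{bclz} and Rei\ss\ \cite{reiss}, and for univariate densities by Nussbaum \cite{nussbaum}. It requires $\alpha>d/2$, and this is a true restriction: see Brown and Zhang \cite{bz}, and Ray and Schmidt-Hieber \cite{rs} for matching bounds on the deficiencies. A general theorem for rougher functions must therefore exclude some decision problems.

We show that posterior sampling is not among the problems that must be excluded. For every $\alpha>0$ and every prior, a regression sample of size $n+o(n)$ can imitate, in total variation and jointly with the truth, polynomially many posterior draws of a statistician who knows at least the white noise data (Theorem \ref{th:global}). This follows from a two-sided and dimension-free result for i.i.d.\ models on arbitrary sample spaces (Theorem \ref{th:local}).

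As a consequence, for any metric $\dd$ in which the class is compact and any white noise estimator $T$, there is a regression estimator $\widehat f$ such that
\begin{align}\label{eq:intro}
P_f\{\dd(\widehat f,f)>2r\}\leq Q_f\{\dd(T,f)>r\}+o(1)
\end{align}
uniformly over all $f$ and all $r\geq0$. Here $P_f$ and $Q_f$ are the laws in the two models. The constant $2$ is optimal for $\alpha<d/2$ (Proposition \ref{prop:sharp}). So the whole cost of crossing the threshold $d/2$, in estimation under a metric loss, is a factor of two. Tests and other decision problems of moderate complexity transfer with no such factor.

The closest results of Bayesian type that we know are those on channel universality, by Krzakala et al.~\cite{kxz} and Zou and Reeves \cite{zr}. They compare free energies and posterior mean squared errors with their Gaussian counterparts. A direct Lindeberg comparison does not give total variation bounds in our setting. If the likelihood ratios are within $\tau$ of one, its error bound is of order $n\tau^3$, which diverges for rough classes.

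Our proof has two steps. First we add to each model a few Poisson processes whose points are rare and unusually informative. They carry a vanishing fraction of the information, yet they can be tuned so that the two Lindeberg expansions agree to order $\log n$. Second, we show that the statistician who produces the draws can do without the added processes. We do not simulate these processes. We simulate the output of any procedure that depends on them in a stable way, by means of a nonlinear evolution of Markov kernels.

Several ingredients have earlier sources. Weak side observations are a familiar device in Bayes-optimal inference, see Barbier and Panchenko \cite{bp}. The stability we use is differential privacy, and its link with posterior sampling is known, see Wang et al.~\cite{wfs}. Repairing a signed kernel to obtain a reduction between models is the approach of Lou et al.~\cite{lbp}. Restricted deficiencies go back to Torgersen \cite{torgersen}, and our factor two arises as in the nearest neighbor bound of Cover and Hart \cite{ch}.

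Sections \ref{sec:not} and \ref{sec:def} give notations and definitions. Section \ref{sec:main} states the equivalence results. Section \ref{sec:master} derives the master theorem and discusses its limits. Proofs are in Section \ref{sec:proof}, and technical lemmas in Section \ref{sec:tech}.

\section{Notations}\label{sec:not}
We write $a_n\lesssim b_n$ if $a_n/b_n$ is bounded, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. Total variation distance is $\|P-Q\|=\sup_A|P(A)-Q(A)|$. The unit mass at $s$ is $[s]$, and $|\Sigma|$ is the total mass of a positive measure $\Sigma$. All sample spaces are standard Borel, and all decision rules may be randomized.

For experiments $\cB=(P_\theta)_{\theta\in\Theta}$ and $\cA=(Q_\theta)_{\theta\in\Theta}$, Le Cam's deficiency is $\delta(\cB,\cA)=\inf_K\sup_\theta\|KP_\theta-Q_\theta\|$, where $K$ ranges over Markov kernels. The experiments \eqref{eq:reg} and \eqref{eq:wn} are denoted by $\cR_n$ and $\cW_n$, and $\cD_n$ is an i.i.d.\ sample of size $n$ from a density $f$ on $[0,1]^d$.

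\section{Posterior deficiency}\label{sec:def}
Fix a prior $\pi$ and an integer $m\geq2$. An \emph{augmentation} of $\cA$ is a random triple $(\theta,Y,V)$ with $\theta\sim\pi$ and $Y|\theta\sim Q_\theta$. We call $V$ the side information. Given $(\theta,Y,V)$, draw $\theta_1,\dotsc,\theta_m$ independently from the posterior law of $\theta$ given $(Y,V)$. The law of $(\theta,\theta_1,\dotsc,\theta_m)$ is the \emph{replica law} of the augmentation.

\begin{definition}[Posterior deficiency]
Let $\theta\sim\pi$ and $Z|\theta\sim P_\theta$. For a Markov kernel $K$ with values in $\Theta^m$, let $M_{\pi,K}$ be the joint law of $\theta$ and the output of $K$ applied to $Z$. Define
\begin{align*}
\delta_m(\cB,\cA)=\sup_\pi\inf_{K,M}\|M_{\pi,K}-M\|,
\end{align*}
where $\pi$ ranges over finitely supported priors and $M$ over replica laws of augmentations of $\cA$ under $\pi$.
\end{definition}

Clearly $\delta_m\leq\delta$. A small value of $\delta_m$ says that data from $\cB$ suffice to sample like a Bayesian who has seen at least the data from $\cA$. We bound it under either of the following assumptions.

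\begin{assumption}\label{as:holder}
For some $\alpha\in(0,1]$ and $B<\infty$, every $f$ in the parameter set $\cF$ satisfies $\|f\|_\infty\leq B$ and $|f(x)-f(y)|\leq B\|x-y\|^\alpha$ on $[0,1]^d$.
\end{assumption}

This covers any subset of a H\"older ball of any positive order, isotropic or anisotropic. The set $\cF$ need not be convex and may depend on $n$.

\begin{assumption}\label{as:local}
On a probability space $(\cX,\mu)$, the functions $h_\theta$, $\theta\in\Theta$, satisfy $\int h_\theta\,d\mu=0$ and $\|h_\theta\|_\infty\leq\tau$ for some $0<\tau<1$.
\end{assumption}

Under Assumption \ref{as:local}, $\cS_n$ denotes $n$ i.i.d.\ observations from $(1+h_\theta)\mu$. The experiment $\cG_t$ consists of observing $\int\varphi h_\theta\,d\mu+t^{-1/2}W(\varphi)$, $\varphi\in L_2(\mu)$, where $W$ is isonormal.

\section{Equivalence for posterior sampling}\label{sec:main}
\begin{theorem}[Every positive smoothness]\label{th:global}
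Let Assumption \ref{as:holder} hold, and put
\begin{align*}
c=\frac{\alpha}{25d},\qquad m=\lceil n^c\rceil,\qquad N=\lceil n+n^{1-c}\rceil.
\end{align*}
(a) For regression: if $n\geq n_0(\alpha,B,d,\sigma)$, then
\begin{align*}
\delta_m(\cR_N,\cW_n)\leq n^{-9}.
\end{align*}
(b) For density estimation: let $\sigma=1$ and let $\cF$ consist of densities with values in $[a,b]$, where $a>0$. If $n\geq n_0(\alpha,B,d,a,b)$, then
\begin{align*}
\delta_m(\cD_{\lceil bN\rceil},\cW_n)\leq n^{-9},\qquad\delta_m(\cW_{N/a},\cD_n)\leq n^{-9}.
\end{align*}
\end{theorem}

The constants $a$ and $b$ appear because the noise level in density estimation varies with $f$. When the Gaussian model has the matching variance, the sample sizes agree to first order in both directions, and smoothness plays no role.

\begin{theorem}[Local equivalence]\label{th:local}
There is a universal constant $C$ with the following property. Let Assumption \ref{as:local} hold, let $n\geq C$ and $2\leq m\leq n$, and suppose that $\eta:=Cm\tau(\log n)^3\leq1$. Then for every integer $N\geq(1+\eta)n+2\sqrt n\log n$,
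\begin{align*}
\delta_m(\cS_N,\cG_n)\leq n^{-10},\qquad\delta_m(\cG_N,\cS_n)\leq n^{-10}.
\end{align*}
\end{theorem}

\begin{remark}
The conclusion of Theorem \ref{th:global} extends to every Borel prior $\Pi$ on $\cF$. Round $f$ to a point $f^\circ$ of a finite sup-norm net, apply the theorem to the law of $f^\circ$, and replace each draw $f_j^\circ$ by a draw from $\Pi(\cdot|f^\circ=f_j^\circ)$. The proof of Lemma \ref{lem:stable} is valid for any prior, and shows that the extra error vanishes with the mesh of the net.
\end{remark}

\section{A master theorem for translating results}\label{sec:master}
For a loss $\ell:\Theta\times\mathbb{A}\to[0,1]$ and independent random signs $\zeta_i$, let
\begin{align*}
\mathrm{Rad}_m(\ell)=\sup_{\theta_1,\dotsc,\theta_m}\E\sup_{a\in\mathbb{A}}\frac1m\sum_{i=1}^m\zeta_i\ell(\theta_i,a).
\end{align*}
This is at most $\sqrt{2\log|\mathbb{A}|/m}$ for finite $\mathbb{A}$. It is $O(\sqrt{v/m})$ for a zero-one loss whose sets $\{\theta:\ell(\theta,a)=1\}$ have Vapnik--Chervonenkis dimension $v$.

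\begin{theorem}\label{th:master}
Let $\cB=(P_\theta)$ be dominated, let $\cA=(Q_\theta)$, and suppose that $\delta_m(\cB,\cA)\leq\epsilon$.\\
(a) Let $\psi$ map $\Theta$ into a compact subset of a metric space $(S,\dd)$. For every $S$-valued estimator $T$ in $\cA$ there is an estimator $\widehat\psi$ in $\cB$ such that, for all $\theta\in\Theta$ and $r\geq0$,
\begin{align*}
P_\theta\{\dd(\widehat\psi,\psi(\theta))>2r\}\leq Q_\theta\{\dd(T,\psi(\theta))>r\}+\epsilon+2\sqrt{\frac{\log m}{m}}.
\end{align*}
(b) Let $\mathbb{A}$ be a compact metric space and let each $\ell(\theta,\cdot)$ be lower semicontinuous. For every rule $T$ in $\cA$ there is a rule $\widehat a$ in $\cB$ such that, for all $\theta\in\Theta$,
\begin{align*}
\E_{P_\theta}\ell(\theta,\widehat a)\leq\E_{Q_\theta}\ell(\theta,T)+\epsilon+2\,\mathrm{Rad}_m(\ell).
\end{align*}
\end{theorem}

The theorem applies to every pair of experiments in Section \ref{sec:main}. We spell out the regression case.

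\begin{corollary}\label{cor:reg}
In the setting of Theorem \ref{th:global}(a), put $\epsilon_n=3\sqrt{\log m/m}$, and let $\psi$ be a Borel map from $\cF$ into a compact subset of a metric space $(S,\dd)$.\\
(a) For every estimator $T$ in $\cW_n$ there is an estimator $\widehat\psi$ in $\cR_N$ with
\begin{align*}
P_f\{\dd(\widehat\psi,\psi(f))>2r\}\leq Q_f\{\dd(T,\psi(f))>r\}+\epsilon_n\qquad\text{for all }f\in\cF,\ r\geq0.
\end{align*}
(b) For any prior $\Pi$ on $\cF$, let $\Pi^{\cR}$ and $\Pi^{\cW}$ be its ordinary posteriors in $\cR_N$ and $\cW_n$. Then for all $r\geq0$,
\begin{align*}
&\int\E_{f_0}\Pi^{\cR}\{f:\dd(\psi(f),\psi(f_0))>4r\}\,d\Pi(f_0)\\
&\qquad\leq2\int\E_{f_0}\Pi^{\cW}\{f:\dd(\psi(f),\psi(f_0))>r\}\,d\Pi(f_0)+2\epsilon_n.
\end{align*}
\end{corollary}

The map $\psi$ and the metric may depend on $n$, and $\psi$ need not be continuous. One may take a mixed partial derivative under the supremum norm, a level set under the Hausdorff distance, or the solution of a nonlinear inverse problem under the norm of its own space. The comparison in (a) holds at each $f$ separately. Hence if $T$ adapts over a family of subclasses of $\cF$, then $\widehat\psi$ adapts over the same family with the same rates. In particular $T$ may be a draw from any white noise posterior, such as that of \cite{hrs}.

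\subsection{Discussion: limits on translation}
\begin{proposition}[The factor two is optimal]\label{prop:sharp}
Fix a H\"older ball of order $0<\alpha<d/2$. There are $c'>0$, finite subsets $\cF_n$ of this ball, finite metric spaces $(S_n,\dd)$ containing $\cF_n$, and estimators $T_n$ in $\cW_n$ such that
\begin{align*}
\max_{f\in\cF_n}Q_f\{\dd(T_n,f)>1\}\to0,\qquad\inf_{\widehat f}\max_{f\in\cF_n}P_f\{\dd(\widehat f,f)\geq2\}\to1,
\end{align*}
where $\widehat f$ ranges over $S_n$-valued estimators based on $\lceil n^{1+c'}\rceil$ regression observations.
\end{proposition}

Two other features of Theorem \ref{th:global}(a) are also necessary. First, the design cannot be deterministic. Given $N$ points, some function in the H\"older ball vanishes at all of them and has integral of order $N^{-\alpha/d}$, whereas $\int f$ is estimable at rate $n^{-1/2}$ in white noise. Second, there is no converse for regression. The average of $Y_i^2-\sigma^2$ estimates $\int f^2$ at rate $n^{-1/2}$, which is impossible in white noise for small $\alpha$, as noted by Efromovich and Samarov \cite{es}.

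Some statements are not claimed here. The simulated draws come from a posterior that uses side information, and we do not know whether this can be avoided. The estimator in Corollary \ref{cor:reg}(a) is obtained by a minimax argument, with no bound on its computational cost. Corollary \ref{cor:reg}(b) is an average over the prior, and does not assert contraction of the ordinary regression posterior at each fixed $f_0$.

\section{Proofs}\label{sec:proof}
\subsection{Proof of results in Section \ref{sec:main}}
Under Assumption \ref{as:local} we place sampling and white noise in one family. Let $\Sigma$ be a finitely supported positive measure on $[0,1/\tau)$. The experiment $\cE(\Sigma)$ has one independent component for each atom $s$ of $\Sigma$. For $s>0$ the component is a Poisson process on $\cX$ with intensity
\begin{align*}
\lambda_s(1+sh_\theta)\mu,\qquad\lambda_s=\Sigma\{s\}/s^2,
\end{align*}
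and for $s=0$ it is $\cG_{\Sigma\{0\}}$. We call $s$ the slope and $|\Sigma|$ the information. Thus $\cE(t[1])$ is a sample of Poisson size with mean $t$, and $\cE(t[0])=\cG_t$. By sufficiency, $\cE(\Sigma+\Sigma')$ is equivalent to the independent pair $\cE(\Sigma)\otimes\cE(\Sigma')$.

The following proposition, proved in Section \ref{sec:core}, says that the slope hardly matters for posterior sampling.

\begin{proposition}\label{prop:core}
Let $s,s'\in[0,1]$ and $t>0$. Let $L\geq2$ be an integer with $\eta:=2\cdot10^5m\tau L^3\leq1$. Then
\begin{align*}
\delta_m\big(\cE((1+\eta)t[s]),\,\cE(t[s'])\big)\leq t\,50^{-L}+t^{1/2}2^{-L/4}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:local}]
Take $L=\lceil100\log n\rceil$. For large $C$, the $\eta$ of the proposition is at most the $\eta$ of the theorem, and the bound of the proposition is at most $n^{-15}$ whenever $t\leq2n$.

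For the first claim take $(s,s',t)=(1,0,n)$. A Poisson variable with mean at most $(1+\eta)n$ exceeds $N$ with probability at most $n^{-20}$. Hence $\cS_N$ generates the required Poisson process up to this error.

For the second claim take $(s,s',t)=(0,1,n+\sqrt n\log n)$. Then $(1+\eta)t\leq N$. A Poisson variable with mean $t$ is below $n$ with probability at most $n^{-20}$, so $\delta(\cE(t[1]),\cS_n)\leq n^{-20}$. In both cases Lemma \ref{lem:stable} and $m\leq n$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
We may assume that $\cF$ is finite, as no constant below depends on its size. Split off $\lceil\sqrt n\rceil$ observations, or an independent copy of $\cW_{\lceil\sqrt n\rceil}$. Compute the pilot estimator of Lemma \ref{lem:pilot} from them, and let $w$ be an element of $\cF$ nearest to it in sup-norm. With probability at least $1-n^{-20}$, the truth lies in
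\begin{align*}
\cF_w=\{f\in\cF:\|f-w\|_\infty\leq\tau_0\},\qquad\tau_0\asymp n^{-\alpha/(10d)}.
\end{align*}
By Lemma \ref{lem:localize} it suffices to treat each $\cF_w$ with the remaining data. We shall apply Theorem \ref{th:local} with $\tau\lesssim\tau_0\log n$. Then $\eta=o(n^{-c})$ and $\sqrt n\log n=o(n^{1-c})$, so the stated sample sizes suffice.

(a) Rescale so that $\sigma=1$. Put $u=f-w$, $U_i=Y_i-w(X_i)$ and $\kappa_n=e^{-(\log n)^2/4}$. Let $P_f'$ be the law of $(X_i,U_i)$ conditioned on $|U_i|\leq\log n$. The conditioning changes the law of the whole sample by $O(n\kappa_n)$ in total variation. Take $\mu=P_w'$ and $h_f=dP_f'/d\mu-1$. On $|y|\leq\log n$,
\begin{align*}
1+h_f(x,y)=\{1+O(\kappa_n)\}\exp\{u(x)y-u(x)^2/2\},
\end{align*}
so Assumption \ref{as:local} holds with $\tau\lesssim\tau_0\log n$.

It remains to generate $\cW_n$ from $\cG_n$. Evaluate the observation in $\cG_n$ at $\varphi(x,y)=yv(x)$ for $v\in L_2([0,1]^d)$. By symmetry $\int\varphi\,d\mu=0$. The mean is therefore $\int\varphi\,dP'_f=\int v\widetilde u\,dx$, where $\|\widetilde u-u\|_\infty=O(\kappa_n)$. The noise is white on $[0,1]^d$, with variance $n^{-1}\int y^2d\mu\leq n^{-1}$. Adding independent noise and the known drift $w$ gives \eqref{eq:wn} with drift $w+\widetilde u$. Thus $\delta(\cG_n,\cW_n)=O(\sqrt n\kappa_n)$ on $\cF_w$, and Lemma \ref{lem:stable} applies.

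(b) Take $d\mu=w\,dx$ and $h_f=f/w-1$, so that $\tau\leq\tau_0/a$. Now $\cG_t$ is equivalent to observing $f\,dx+\sqrt{w/t}\,dW$. Adding independent noise turns $\cG_{\lceil bn\rceil}$ into $\cW_n$, and turns $\cW_{t/a}$ into $\cG_t$. The two claims follow from the two claims of Theorem \ref{th:local}.
\end{proof}

\subsection{Adding and removing auxiliary Poisson processes}\label{sec:core}
In the next two lemmas $\Theta$ and $\cX$ are finite, and $\mu$ charges every point.

\begin{lemma}[Moment matching]\label{lem:match}
Let $1\leq R\leq1/(200m\tau)$. Let $\Sigma$ and $\Sigma'$ be finitely supported on $(0,R]$, with equal moments of orders $0,\dotsc,L$. For every prior and every true value $\theta$, the laws of $m$ posterior draws in $\cE(\Sigma)$ and in $\cE(\Sigma')$ are within $\frac12|\Sigma|50^{-L}$ in total variation.
\end{lemma}

\begin{proof}
For $0\leq u\leq1$, let $\rho$ be the posterior in $\cE((1-u)\Sigma+u\Sigma')$, and let $\E_u$ denote expectation in this experiment under $\theta$. Write $\bar h(x)=\sum_{\vartheta}\rho(\vartheta)h_\vartheta(x)$. Since $\int h_\vartheta\,d\mu=0$, the likelihood of $\vartheta$ is proportional to the product of $1+sh_\vartheta(x)$ over the observed points. In particular $\rho$, as a function of the data, does not depend on $u$. An extra point $x$ of slope $s$ multiplies $\rho(\vartheta)$ by $(1+sh_\vartheta(x))/(1+s\bar h(x))$.

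For a Poisson variable $M$ with mean $\lambda$ and bounded $H$, we have $\frac{d}{d\lambda}\E H(M)=\E\{H(M+1)-H(M)\}$. Hence, for $a=(a_1,\dotsc,a_m)\in\Theta^m$,
\begin{align}\label{eq:interp}
\frac{d}{du}\E_u\rho^{\otimes m}(a)=\E_u\left[\rho^{\otimes m}(a)\iint\frac{F(s)}{s^2}\,\mu(dx)\,(\Sigma'-\Sigma)(ds)\right],
\end{align}
where
\begin{align*}
F(s)=(1+sh_\theta(x))\left\{\prod_{j=1}^m\frac{1+sh_{a_j}(x)}{1+s\bar h(x)}-1\right\}.
\end{align*}
On the complex disc $|s|\leq1/(4m\tau)$ the product is analytic, with modulus at most $\frac43e^{1/4}$. So $|F|\leq4$ there, and by Cauchy's estimate $F(s)=\sum_{k\geq1}F_ks^k$ with $|F_k|\leq4(4m\tau)^k$. The $F_k$ depend on $(\theta,x,a,\rho)$ only.

The coefficient $F_1=\sum_j(h_{a_j}(x)-\bar h(x))$ integrates to zero against $\mu$. The terms with $2\leq k\leq L+2$ integrate to zero against $\Sigma'-\Sigma$. Because $4m\tau\leq4m\tau R\leq1/50$ and $|\Sigma'|=|\Sigma|$, the double integral in \eqref{eq:interp} is bounded in absolute value by
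\begin{align*}
2|\Sigma|\cdot4(4m\tau)^2\sum_{k>L}(4m\tau R)^k\leq|\Sigma|50^{-L}.
\end{align*}
Integrate over $u$, sum over $a$, and divide by two.
\end{proof}

For the next lemma, write the data of $\cE(\Sigma)$ as a vector $\omega$ of counts indexed by the pairs $v=(x,s)$, and let $\omega+v$ be the result of adding one point at $v$.

\begin{lemma}[Simulation of stable procedures]\label{lem:remove}
Let $\Sigma$ be finitely supported on $[1,R]$, with $R\tau\leq1/200$. Let $K(a,\omega)>0$ be a Markov kernel from the data of $\cE(\Sigma)$ to a finite set of outputs $a$, such that
\begin{align}\label{eq:dp}
2^{-1/2}\leq\frac{K(a,\omega+v)}{K(a,\omega)}\leq2^{1/2}\qquad\text{for all }a,\omega,v.
\end{align}
Let $p\geq2$, $s_0\in(0,1]$ and $I_0\geq250p|\Sigma|$. Then there is a Markov kernel on the data of $\cE(I_0[s_0])$ whose output law is, under every $\theta$, within $|\Sigma|^{1/2}2^{-p/4}$ in total variation of the output law of $K$.
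\end{lemma}

\begin{proof}
We gradually withdraw the points of $\omega$, and use the new data to update $K$ so that its mean barely changes. An exactly unbiased update would destroy positivity. We therefore cap the update, and show that the cap is almost never active.

\emph{Step 1: construction.} Put
\begin{align*}
\gamma=\frac1{100},\quad\epsilon=\frac{|\Sigma|}{I_0}\leq\frac1{250p},\quad\lambda_0=\frac{I_0}{s_0^2},\quad c_s=\frac{\lambda_ss}{\lambda_0s_0}.
\end{align*}
Since $s_0\leq1\leq s$ on the support of $\Sigma$,
\begin{align}\label{eq:cs}
\sum_sc_s\leq\epsilon,\qquad\lambda_0\sum_s\frac{c_s^2}{\lambda_s}=\epsilon.
\end{align}
For $v=(x,s)$ let $\nu_v=\lambda_s\mu(x)$ and $g_v=sh_\theta(x)$. The count $\omega_v$ has mean $\nu_v(1+g_v)$. We have $|g_v|\leq\gamma/2$ and $\sum_v\nu_v\leq|\Sigma|$. For $r>0$ define
\begin{align}\label{eq:cap}
e(r)=\frac{(r-2)_+^2}{r},\qquad\chi(r)=r-e(r)\in(0,4).
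\end{align}

Give each point observed in $\cE(I_0[s_0])$ an independent uniform time in $[0,1]$. This produces a Poisson process $Z$ with intensity $\lambda_0(1+s_0h_\theta(x))\mu(x)\,dt$. We define a positive array $K_t(a,\omega)$, starting from $K_0=K$. Suppressing the arguments $(t,a,\omega)$, write
\begin{align*}
r_v=\frac{K_t(a,\omega+v)}{K_t(a,\omega)},\qquad J_x=\sum_sc_s\{\chi(r_{(x,s)})-1\},
\end{align*}
and note that $|J_x|\leq3\epsilon$. At a point $(t,x)$ of $Z$, every entry of the array is multiplied by its own value of $1+J_x$, computed just before time $t$. Between the points of $Z$,
\begin{align}\label{eq:ode}
\partial_tK_t=K_t\Big[\sum_v\nu_v\{r_v-1-\gamma e(r_v)\}-\lambda_0\sum_x\mu(x)J_x\Big].
\end{align}
This rule does not involve $\theta$.

The map $(y,y')\mapsto ye(y'/y)=(y'-2y)_+^2/y'$ extends to a Lipschitz function on $[0,\infty)^2$. If all entries on the right of \eqref{eq:ode} are replaced by their positive parts, we thus get a globally Lipschitz equation in $\ell_\infty$. Its velocity at each entry is at least $-C$ times the positive part of that entry. So the solution exists and stays positive, and
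\begin{align*}
e^{-C}2^{-|Z|}K_0\leq K_t\leq e^C2^{|Z|},
\end{align*}
where $|Z|$ is the number of points and $C$ is a finite constant. By \eqref{eq:dp}, all quantities differentiated below are then bounded, together with their velocities and jumps, by $\exp\{C'(1+|Z|+|\omega|)\}$. This bound is integrable under Poisson laws, which justifies the differentiations.

\emph{Step 2: a differentiation formula.} Fix $\theta$. Let $\omega_t$ be independent of $Z$, with independent Poisson entries of means $(1-t)\nu_v(1+g_v)$. Adding the mean rate of the jumps to \eqref{eq:ode}, and using $\lambda_0s_0h_\theta(x)\mu(x)c_s=\nu_vg_v$, gives the mean velocity
\begin{align*}
D_t=K_t\sum_v\nu_v\beta_v(r_v),\qquad\beta_v(r)=(1+g_v)(r-1)-(\gamma+g_v)e(r).
\end{align*}
Let $H_t(\omega)$ be one of the smooth functions of finitely many entries of $K_t$ used below. The compensation formula for $Z$, together with differentiation in the means of $\omega_t$, yields
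\begin{align}\label{eq:dynkin}
\frac{d}{dt}\E H_t(\omega_t)=\E\Big[\nabla H\cdot D_t&+\sum_x\lambda_0(1+s_0h_\theta(x))\mu(x)\,\mathrm{Rem}_x\nonumber\\
&-\sum_v\nu_v(1+g_v)\{H_t(\omega_t+v)-H_t(\omega_t)\}\Big].
\end{align}
Here $\mathrm{Rem}_x$ is the jump of $H$ caused by a point at $x$, minus its linear part. We shall use $1+s_0h_\theta\leq2$ and $\gamma/2\leq\gamma+g_v\leq3\gamma/2$.

\emph{Step 3: stability persists.} Fix an output $a$ and a pair $u$, and take
\begin{align*}
H_t(\omega)=K_t(a,\omega)^{1-p}K_t(a,\omega+u)^p=K_tr_u^p.
\end{align*}
We claim that $\E H_t(\omega_t)$ is nonincreasing. Let $r_v'$ and $J_x'$ be the values of $r_v$ and $J_x$ at $\omega+u$, and put
\begin{align*}
z_v=p(r_v'/r_v-1),\qquad q_v=r_v\min(z_v^2,|z_v|).
\end{align*}
We have $\nabla H\cdot D_t=H\sum_v\nu_v\{(1-p)\beta_v(r_v)+p\beta_v(r_v')\}$ and $H(\omega+v)=H(\omega)r_v^{1-p}(r_v')^p$. The first and third terms in \eqref{eq:dynkin} therefore add up to
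\begin{align*}
H\sum_v\nu_v\Big[&-(1+g_v)\{r_v^{1-p}(r_v')^p-r_v-p(r_v'-r_v)\}\\
&+(\gamma+g_v)\{-e(r_v)-p(e(r_v')-e(r_v))\}\Big].
\end{align*}
By Lemma \ref{lem:elem}(i) and (ii), this is at most $\{-(1-\gamma/2)/6+3\gamma/2\}H\sum_v\nu_vq_v\leq-0.15H\sum_v\nu_vq_v$.

For the second term, put $z=p(J_x'-J_x)/(1+J_x)$. Since $|z|\leq1$ and $(1+z/p)^p\leq e^z$,
\begin{align*}
\mathrm{Rem}_x=H(1+J_x)\{(1+z/p)^p-1-z\}\leq H(1+J_x)z^2\leq2Hp^2(J_x'-J_x)^2.
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{eq:cs} and Lemma \ref{lem:elem}(iii), the second term is at most
\begin{align*}
4\epsilon H\sum_v\nu_vp^2\{\chi(r_v')-\chi(r_v)\}^2\leq16\epsilon pH\sum_v\nu_vq_v\leq0.064H\sum_v\nu_vq_v.
\end{align*}
This proves the claim.

Now let $A_u=\sum_aK_te(r_u)$, evaluated at $\omega_t$. We have $e(r)\leq2^{1-p}r^p$, and $\sum_aK_0r_u^p\leq2^{p/2}$ by \eqref{eq:dp}. Hence
\begin{align}\label{eq:rare}
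\E A_u\leq2^{1-p/2}\qquad\text{for all }t\text{ and }u.
\end{align}

\emph{Step 4: the bias is small.} Write $\zeta=|\Sigma|2^{-p/2}$. For $H=K_t(a,\omega)$, the right side of \eqref{eq:dynkin} equals $-\sum_v\nu_v(\gamma+g_v)\E\{K_te(r_v)\}$. Since $\omega_1=0$, \eqref{eq:rare} gives
\begin{align}\label{eq:bias}
\sum_a|\E K_1(a,0)-\E K(a,\omega_0)|\leq3\gamma\zeta.
\end{align}

\emph{Step 5: the total mass stays near one.} Let $S_t(\omega)=\sum_aK_t(a,\omega)$ and $\Delta_v=S_t(\omega+v)-S_t(\omega)$. A point at $x$ makes $S$ jump by $\sum_sc_s(\Delta_{(x,s)}-A_{(x,s)})$. Moreover $\Delta_v-A_v=\sum_aK_t\{\chi(r_v)-1\}\geq-S$. We deduce that
\begin{align*}
(\Delta_v-A_v)^2\leq\Delta_v^2+2SA_v.
\end{align*}
This is clear if $\Delta_v\geq A_v$. Otherwise $y=A_v-\Delta_v$ lies in $(0,S]$, and $y^2=yA_v-y\Delta_v\leq SA_v+(y^2+\Delta_v^2)/2$.

Apply \eqref{eq:dynkin} to $H=(S-1)^2$, and bound the squared jumps by Cauchy--Schwarz and \eqref{eq:cs}. This gives
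\begin{align*}
\frac{d}{dt}\E(S-1)^2&\leq\sum_v\nu_v\E\big[-(1+g_v)\Delta_v^2-2(S-1)(\gamma+g_v)A_v+2\epsilon(\Delta_v^2+2SA_v)\big]\\
&\leq3\gamma\sum_v\nu_v\E A_v\leq6\gamma\zeta,
\end{align*}
because $2\epsilon\leq1+g_v$ and $4\epsilon\leq\gamma\leq2(\gamma+g_v)$. As $S_0=1$, we get $\E|S_1(0)-1|\leq(6\gamma\zeta)^{1/2}$.

Finally, output $a$ with probability $K_1(a,0)/S_1(0)$, which is a function of $Z$ alone. The normalization changes the vector $K_1(\cdot,0)$ by $|S_1(0)-1|$ in $\ell_1$-norm. With \eqref{eq:bias}, the total variation error is at most $\frac12\{3\gamma\zeta+(6\gamma\zeta)^{1/2}\}$. This is at most $\zeta^{1/2}$ if $\zeta\leq1$, and otherwise there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Fix a finitely supported prior and restrict $\Theta$ to its support. Lemmas \ref{lem:stable} and \ref{lem:finite} reduce the claim to finite $\cX$ and $s,s'>0$, because neither $\eta$ nor the asserted bound depends on $\cX$, $s$ or $s'$.

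Let $R=1/(200m\tau)=1000L^3/\eta\geq4L^2$. Lemma \ref{lem:markov} provides positive measures $\xi_+$ and $\xi_-$ on $[1,R]$ such that
\begin{align*}
\Sigma=t([s]+\xi_+)\qquad\text{and}\qquad\Sigma'=t([s']+\xi_-)
\end{align*}
have equal moments of orders $0,\dotsc,L$, and $|\xi_\pm|\leq4L^2/R=\eta/(250L)$. The experiment $\cE(\Sigma')$ is equivalent to an augmentation of $\cE(t[s'])$. By Lemma \ref{lem:match}, its replica law is within $t\,50^{-L}$ of that of $\cE(\Sigma)$.

It remains to simulate $m$ posterior draws in $\cE(\Sigma)$. Split the available data into independent parts $\cE(t[s])$ and $\cE(\eta t[s])$, and condition on the first part. Let $K(a,\omega)$ be the probability of the draws $a\in\Theta^m$, as a function of the missing data $\omega$ from $\cE(t\xi_+)$. As in the proof of Lemma \ref{lem:match}, an extra point changes $K$, in either direction, by a factor of at most
\begin{align*}
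\left(\frac{1+R\tau}{1-R\tau}\right)^m\leq\frac{e^{1/200}}{1-1/200}<2^{1/2}.
\end{align*}
Apply Lemma \ref{lem:remove} to $t\xi_+$ with $p=L$, $s_0=s$ and $I_0=\eta t$. It simulates the draws from the second part of the data, with error at most $t^{1/2}2^{-L/4}$ under every $\theta$. Averaging over the first part and over the prior completes the proof.
\end{proof}

\subsection{Proof of results in Section \ref{sec:master}}
\begin{proof}[Proof of Theorem \ref{th:master}]
By Lemma \ref{lem:minimax}, it suffices to prove each inequality on average over an arbitrary finitely supported prior, up to an arbitrarily small error. We construct rules that use only $m$ posterior draws from an augmentation $(\theta,Y,V)$ of $\cA$. By the definition of $\delta_m$, for a suitable augmentation such a rule can be run in $\cB$ at an extra average risk arbitrarily close to $\epsilon$ or smaller. Throughout we condition on $(Y,V)$ and on the value of $T$, and we write $\rho$ for the posterior.

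(a) Here the prior is on pairs $(\theta,r)$. The action space is the closure of $\psi(\Theta)$, and the loss $\mathbf{1}\{\dd(a,\psi(\theta))>2r\}$ is lower semicontinuous in $a$. Take an augmentation for the marginal prior of $\theta$. Attach to each draw $\theta_i$ a radius $r_i$ drawn from the conditional prior. The pairs $(\theta_i,r_i)$ are then i.i.d.\ from the posterior of $(\theta,r)$. Define
\begin{align*}
\widehat L_j=\frac1m\sum_{i=1}^m\mathbf{1}\{\dd(\psi(\theta_j),\psi(\theta_i))>2r_i\},\qquad L_j=\rho\{(\theta,r):\dd(\psi(\theta_j),\psi(\theta))>2r\}.
\end{align*}
Our rule reports $\psi(\theta_{\hat\jmath})$, where $\hat\jmath$ minimizes $\widehat L_j$.

Let $k$ index a draw for which $\psi(\theta_k)$ is nearest to $T$. The triangle inequality gives $\dd(\psi(\theta_k),\psi(\theta_i))\leq2\dd(T,\psi(\theta_i))$ for all $i$. Hence
\begin{align*}
\widehat L_{\hat\jmath}\leq\widehat L_k\leq\frac1m\sum_{i=1}^m\mathbf{1}\{\dd(T,\psi(\theta_i))>r_i\}.
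\end{align*}
The right side has mean $\rho\{\dd(T,\psi(\theta))>r\}$.

Given $\theta_j$, the variable $\frac{m}{m-1}\widehat L_j$ is an average of $m-1$ independent indicators with mean $L_j$. It exceeds $\widehat L_j$ by at most $1/m$. Hoeffding's lemma and the sub-Gaussian maximal inequality give
\begin{align*}
\E\max_j(L_j-\widehat L_j)\leq\frac1m+\sqrt{\frac{\log m}{2(m-1)}}\leq2\sqrt{\frac{\log m}{m}}.
\end{align*}
So $\E L_{\hat\jmath}\leq\rho\{\dd(T,\psi(\theta))>r\}+2\sqrt{\log m/m}$. Now average over $(Y,V,T)$.

(b) Let $\widehat a$ minimize $m^{-1}\sum_i\ell(\theta_i,a)$. Its empirical loss is at most that of $T$, which has mean $\int\ell(\theta,T)\,d\rho$. By symmetrization, the expected supremum over $a$ of posterior loss minus empirical loss is at most $2\,\mathrm{Rad}_m(\ell)$. Average as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Part (a) combines Theorems \ref{th:global}(a) and \ref{th:master}(a). For (b), let $T$ be the value of $\psi$ at a draw from $\Pi^{\cW}$, and let $\widehat\psi$ be the estimator given by (a). Let $f_0\sim\Pi$ and let $f$ be a draw from $\Pi^{\cR}$. Then $(f,\widehat\psi)$ and $(f_0,\widehat\psi)$ have the same law. If $\dd(\psi(f),\psi(f_0))>4r$, one of these two points is farther than $2r$ from $\widehat\psi$. A union bound gives the result.
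\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We compare Bayes risks on a hypercube, in the spirit of \cite{bz}. Choose $\beta>0$ with $2\alpha(1+\beta)<d$. Partition $[0,1]^d$ into $D=J^d\asymp n^{1+\beta}$ equal cubes. For a small nonzero smooth function $\varphi$ with compact support in $(0,1)^d$, the functions
\begin{align*}
f_\theta(x)=A\sum_j\theta_j\varphi(Jx-j),\qquad\theta\in\{-1,1\}^D,\quad A=J^{-\alpha},
\end{align*}
lie in the H\"older ball. They form $\cF_n$. Note that $nA^2\to\infty$.

In white noise let $T_j$ be the sign of $\int\varphi(Jx-j)\,dY(x)$. The products $\theta_jT_j$ are i.i.d.\ signs with mean $\varrho\asymp A\sqrt{n/D}$, and $\varrho^2D\to\infty$. Hence $\langle\theta,T\rangle\geq\varrho D/2$ with probability tending to one, uniformly in $\theta$.

Let $S_n$ be the disjoint union of $\cF_n$ and a second copy of $\{-1,1\}^D$. Put $\dd(f_\theta,a)=1$ if $a$ belongs to the second copy and $\langle\theta,a\rangle\geq\varrho D/2$. Put all other pairs of distinct points at distance $2$. This is a metric, and $T$, viewed in the second copy, satisfies the first claim.

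Now take $N=\lceil n^{1+\beta/3}\rceil$ regression observations and the uniform prior. The posterior is a product measure. Let $b_j$ be the posterior mean of $\theta_j$. Then $\E|b_j|$ is the total variation distance between the laws of the data given $\theta_j=1$ and given $\theta_j=-1$, so $\E|b_j|\lesssim NA/D$. For any sign vector $a$ chosen from the data, $\langle\theta,a\rangle$ has posterior mean at most $\sum_j|b_j|$ in absolute value and posterior variance at most $D$. Therefore
\begin{align*}
\E|\langle\theta,a\rangle|\lesssim NA+\sqrt D=o(\varrho D).
\end{align*}
Every point of $S_n$ at distance less than $2$ from $f_\theta$ has a sign vector $a$ with $\langle\theta,a\rangle\geq\varrho D/2$. Markov's inequality gives the second claim, with $c'=\beta/3$.
\end{proof}

\section{Technical lemmas}\label{sec:tech}
\begin{lemma}\label{lem:stable}
For experiments with a common parameter set,
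\begin{align*}
\delta_m(\cB,\cA)\leq\delta(\cB,\cB')+\delta_m(\cB',\cA')+(2m+1)\delta(\cA',\cA).
\end{align*}
\end{lemma}
\begin{proof}
The first term comes from composing kernels. For the last, let $(\theta,Y',V)$ be an augmentation of $\cA'$ and let $\epsilon>\delta(\cA',\cA)$. Apply a kernel to $Y'$ to obtain $\widetilde Y$ whose law given $\theta$ is within $\epsilon$ of $Q_\theta$. By maximal coupling, construct $Y$ with $Y|\theta\sim Q_\theta$ and $P(Y\neq\widetilde Y)\leq\epsilon$.

The observation $O=(Y,Y',V)$ augments $\cA$, while $\widetilde O=(\widetilde Y,Y',V)$ gives the same posterior as $(Y',V)$. The laws of $(\theta,O)$ and $(\theta,\widetilde O)$ are within $\epsilon$. By the triangle inequality, the two posterior kernels are then within $2\epsilon$ on average over the observation. So the replica laws are within $\epsilon+2m\epsilon$.
\end{proof}

\begin{lemma}\label{lem:localize}
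Let $\Theta$ be finite and let $\cB=\cB_0\otimes\cB_1$. Let $W$ be a finitely valued statistic in $\cB_0$, and let $\Theta_w\subset\Theta$ satisfy $P_\theta(\theta\notin\Theta_W)\leq\epsilon$ for all $\theta$. If $\delta_m(\cB_1,\cA)\leq\epsilon'$ on each $\Theta_w$, then $\delta_m(\cB,\cA)\leq\epsilon+\epsilon'$.
\end{lemma}
\begin{proof}
Let $\pi_w$ be the law of $\theta$ given $W=w$ and $\theta\in\Theta_w$. Include $W$ and the indicator of $\{\theta\in\Theta_W\}$ in the side information. On $\{W=w,\theta\in\Theta_w\}$, generate $Y$ and further side information from a nearly optimal augmentation for $\pi_w$. On $\{\theta\notin\Theta_W\}$, simply draw $Y\sim Q_\theta$. This is an augmentation of $\cA$. The simulator observes $W=w$ and applies the kernel for $\pi_w$ to the data of $\cB_1$. The error is at most $\epsilon'$, up to an arbitrarily small amount, on each event of the first kind. The remaining event has probability at most $\epsilon$.
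\end{proof}

\begin{lemma}\label{lem:pilot}
Let Assumption \ref{as:holder} hold and let $n_1=\lceil\sqrt n\rceil$. In each of $\cR_{n_1}$, $\cD_{n_1}$ and $\cW_{n_1}$ there is an estimator with sup-norm error $O(n^{-\alpha/(10d)})$, with probability at least $1-n^{-20}$ for large $n$, uniformly over $\cF$.
\end{lemma}
\begin{proof}
Partition $[0,1]^d$ into cubes $Q$ of side $1/J$, where $J=\lceil n^{1/(4d)}\rceil$. On $Q$ use $J^dn_1^{-1}\sum_iY_i\mathbf{1}\{X_i\in Q\}$, with $Y_i=1$ for densities. In white noise use $J^d\int_QdY$. The bias is $O(J^{-\alpha})$. By Bernstein's inequality or the Gaussian tail bound, the random error on a cube exceeds $n^{-1/10}$ with probability at most $2\exp(-c_1n_1J^{-d}n^{-1/5})\leq2\exp(-c_2n^{1/20})$. Take a union bound over the cubes.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\Theta$ be finite. Any finite collection of experiments $\cE(\Sigma)$ can be approximated arbitrarily well, in both deficiencies, by the same experiments built on a finite space $\cX$ satisfying Assumption \ref{as:local} with the same $\tau$. For finite $\cX$, both deficiencies between $\cE(t[s])$ and $\cE(t[0])$ tend to zero as $s\downarrow0$.
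\end{lemma}
\begin{proof}
Choose a finite partition on whose cells all $h_\theta$ oscillate by at most $\epsilon$, discard null cells, and replace each $h_\theta$ by its cell averages. Assumption \ref{as:local} is preserved. The Poisson and Gaussian laws move by an amount that vanishes with $\epsilon$ in Hellinger distance, and the cell totals become sufficient.

For the second claim, add an independent uniform variable on $(-1/2,1/2)$ to the count at each $x$. Rounding undoes this. After subtracting $t\mu(x)/s^2$ and multiplying by $s$, the result converges in total variation to $\mathrm{N}(t\mu(x)h_\theta(x),t\mu(x))$, by the local limit theorem and Scheff\'e's lemma. These independent normal variables form $\cG_t$.
\end{proof}

\begin{lemma}\label{lem:markov}
Let $s,s'\in[0,1]$ and $R\geq4L^2$. There are finitely supported positive measures $\xi_\pm$ on $[1,R]$, with $|\xi_+|+|\xi_-|\leq4L^2/R$, such that $P(s')-P(s)=\int P\,d(\xi_+-\xi_-)$ for all polynomials $P$ of degree at most $L$.
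\end{lemma}
\begin{proof}
Let $M_0$ and $M_1$ be the maxima of $|P|$ on $[0,R]$ and on $[1,R]$. Markov's inequality for polynomials gives $|P'|\leq2L^2M_0/R\leq M_0/2$ on $[0,R]$. Hence $M_0\leq2M_1$, and $|P(s')-P(s)|\leq4L^2M_1/R$. The polynomials with the norm $M_1$ form a finite-dimensional space. Its dual unit ball is the convex hull of the functionals $P\mapsto\pm P(y)$, $y\in[1,R]$, which gives the representation.
\end{proof}

\begin{lemma}\label{lem:elem}
Let $p\geq2$ and $r,r'>0$, and put $z=p(r'/r-1)$ and $q=r\min(z^2,|z|)$. With $e$ and $\chi$ as in \eqref{eq:cap}:
\begin{enumerate}
\item[(i)] $r^{1-p}(r')^p-r-p(r'-r)\geq q/6$;
\item[(ii)] $-e(r)-p\{e(r')-e(r)\}\leq q$;
\item[(iii)] $p^2\{\chi(r')-\chi(r)\}^2\leq4pq$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The left side is $rb(z)$, where $b(z)=(1+z/p)^p-1-z$ is convex on $(-p,\infty)$ and $b(0)=b'(0)=0$. For $z\geq-1$ we have $b''(z)\geq(1-1/p)^{p-1}\geq1/3$, so $b(z)\geq z^2/6$. For $z<-1$, convexity gives $b(z)\geq|z|b(-1)\geq|z|/6$.

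(ii) The function $e$ is convex, with derivative $e'(r)=(1-4/r^2)_+\leq\min\{1,2\sqrt{e(r)/r}\}$. The left side is thus at most $-e(r)+e'(r)r|z|$. This is at most $r|z|$, and also at most $-e(r)+2\sqrt{re(r)}\,|z|\leq rz^2$.

(iii) The function $\chi$ is nondecreasing, $\chi(r)/r$ is nonincreasing, and $0<\chi(r)\leq\min(r,4)$. So $y=p|\chi(r')-\chi(r)|$ satisfies $y\leq\chi(r)|z|$ and $y\leq4p$. It follows that $y^2\leq4rz^2$ and $y^2\leq4pr|z|$.
\end{proof}

The last lemma is a standard form of the minimax theorem.

\begin{lemma}\label{lem:minimax}
Let $(P_i)_{i\in I}$ be a dominated family and let $\mathbb{A}$ be a compact metric space. Let $\ell_i:\mathbb{A}\to[0,1]$ be lower semicontinuous, and let $c_i\in\mathbb{R}$. Write $R_i(\phi)$ for the risk of a rule $\phi$ under $(P_i,\ell_i)$. If $\inf_\phi\sum_i\pi_i\{R_i(\phi)-c_i\}\leq0$ for every finitely supported prior $\pi$, then one rule satisfies $R_i(\phi)\leq c_i$ for all $i$.
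\end{lemma}
\begin{proof}
In a dominated experiment with compact metric action space, the randomized rules form a convex set that is compact in the weak topology, and each $R_i$ is affine and lower semicontinuous on it (Strasser \cite{strasser}, Sections 42--46). For finitely many indices, the vectors that dominate some risk vector therefore form a closed convex set. By the hypothesis and the separation theorem, this set contains $(c_i)$. So the closed sets $\{R_i\leq c_i\}$ have the finite intersection property, and compactness gives the result.
\end{proof}

\end{document}
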